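\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
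\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\nn}{\mathsf n}
\newcommand{\co}{\mathrm{co}}
\newcommand{\md}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Boundary regularity for Navier--Stokes with transport noise]{Boundary H\"older regularity and classical solutions for the Navier--Stokes equations with arbitrary transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Navier--Stokes equations with smooth transport noise in a bounded domain of dimension two or three, under the no-slip condition. The noise may be large and may cross the boundary, and no compatibility condition is imposed. We prove that every finite energy solution in two dimensions, and every solution in Serrin's class in three, is almost surely H\"older continuous up to the boundary at positive times, together with all its conormal derivatives. Near a boundary point the exponent is governed by the ratio $\rho$ of the normal intensity of the noise to the viscosity. The best exponent tends to one as $\rho\to0$, is smaller than one for every $\rho>0$, and equals $\exp(-(\frac12+o(1))\rho)$ as $\rho\to\infty$. For large $\rho$ the enstrophy can be infinite at positive times, although the velocity stays continuous.
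\end{abstract}

\maketitle

\section{Introduction}

The first question in the regularity theory of a Dirichlet problem is whether solutions take their boundary values continuously. For equations with gradient noise this question is difficult. We answer it for the incompressible Navier--Stokes equations
\[
du=\bigl(\nu\Delta u-(u\cdot\nabla)u-\nabla p\bigr)\md t+\bigl((\sigma_k\cdot\nabla)u-\nabla\tilde p_k\bigr)\circ\md w^k_t,
\qquad \dv u=0,
\]
in a smooth bounded domain $G\subset\R^n$, $n\in\{2,3\}$, with $u=0$ on $\partial G$. The $w^k$ are independent Wiener processes. The vector fields $\sigma_k$ are smooth but otherwise arbitrary. It\^o noise, stretching terms and free terms are covered as well.

For scalar equations the picture is as follows. Variational solutions exist under the parabolicity condition alone~\cite{KR}. Their derivatives are in general unbounded near the boundary, and weighted Sobolev spaces were introduced to measure this growth~\cite{Krylov94,Kim04}. Regularity without weights requires compatibility conditions~\cite{Flandoli90}. Du showed that if every $\sigma_k$ is tangent to the boundary and the additive noise vanishes there, then $W^{2,p}$-estimates~\cite{Du20} and Schauder estimates~\cite{Du26} hold up to the boundary. The paper~\cite{Du26} is our starting point. Without tangentiality, Krylov~\cite{Krylov03a} found equations with constant coefficients on a half-line whose solutions have an arbitrarily small H\"older exponent at the boundary. He proved in~\cite{Krylov03b} that the exponent is nevertheless positive, and Gerencs\'er~\cite{Gerencser} extended this to variable coefficients in $C^1$ domains. These proofs rest on the maximum principle. The Neumann problem is better behaved; see~\cite{KimRyu}.

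Transport noise is a standard model for the unresolved scales of a fluid~\cite{BCF,MR,Holm}, and on the torus the resulting equations have a detailed regularity theory~\cite{AVNS}. Under the no-slip condition, finite energy solutions are known to exist, and to be unique in two dimensions~\cite{BCF,AVcrit}. Beyond this level one meets an obstruction emphasized by Goodair~\cite{Goodair24a,Goodair24b}. The Helmholtz projection does not preserve the zero trace, so the projected noise can violate the compatibility condition even when the $\sigma_k$ vanish near the boundary. Strong solutions have been constructed under Navier slip conditions~\cite{Goodair23,Goodair24b}; see also~\cite{Zhao}. For the no-slip condition their existence is stated as open in~\cite{Goodair24a,Goodair24b}. When the noise crosses the boundary, the scalar approach is also unavailable: the system has no maximum principle, and the energy estimate controls the pressure only as a distribution in time. We know of no earlier proof, in either dimension, that solutions are continuous or even bounded up to the boundary.

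We prove that they are H\"older continuous, with no condition on the size or direction of $\sigma_k$ and none on the boundary values of the free terms (Theorem~\ref{thm:holder}). Let $\nn$ be the unit normal and $\rho=\sum_k(\sigma_k\cdot\nn)^2/(2\nu)$. We obtain an explicit exponent $\beta_0(\rho)>0$, which equals one under the tangentiality condition of~\cite{Du20,Du26}. We also construct solutions whose exponent is at most an explicit number $\lambda(\sqrt\rho)$, which is smaller than one whenever $\rho>0$ (Theorem~\ref{thm:sharp}). The two bounds have the same limit as $\rho\to0$ and the same exponential rate as $\rho\to\infty$. In particular, for a fixed noise crossing the boundary, the best exponent is
\[
\exp\Bigl(-(1+o(1))\frac{\sum_k(\sigma_k\cdot\nn)^2}{4\nu}\Bigr)\qquad\text{as }\nu\to0 .
\]
The loss of regularity occurs only at exceptional times: at any fixed time the velocity is almost surely in $C^\beta(\bar G)$ for all $\beta<1$. A short existence result (Theorem~\ref{thm:exist}) shows that the three-dimensional statements apply to all initial data in $H^1$, locally in time.

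The proof has three parts. The first is regularity in all directions tangent to the boundary. Such conormal estimates are familiar in fluid mechanics~\cite{MasRou}, and we obtain them by conjugating the equation with diffeomorphisms of $\bar G$, as in Angenent's parameter trick~\cite{Angenent}. A diffeomorphism acts differently on velocities and on forces, and the usual way to reconcile the two actions needs a bound on the pressure. We reconcile them instead by a triangular factorization along the spectrum of the Stokes operator, in the spirit of Gohberg and Krein~\cite{GK}.

The second part removes the pressure. We integrate a tangential component of the vorticity along the normal. On each normal line the result solves a \emph{scalar} stochastic heat equation, whose forcing is controlled by conormal derivatives. The only trace of the pressure is a time-dependent Dirichlet datum, which turns out to be H\"older continuous. This may be compared with Ukai's reduction of the Stokes system in a half-space to heat equations~\cite{Ukai}.

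The third part is the scalar problem. As in~\cite{Krylov03a,Krylov03b}, it becomes the heat equation in a region bounded by a Brownian path. Its boundary behavior is described by the probability that one Brownian motion stays above another, a quantity studied in~\cite{MM}. We estimate this probability uniformly in time by Carleman's eigenvalue method. For the examples we follow Krylov in using exceptional times of the Brownian path, here those found by Davis~\cite{Davis}.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:model} treats the scalar problem and Section~\ref{sec:conormal} the conormal estimates. The three theorems are proved in Sections~\ref{sec:holder}, \ref{sec:sharp} and~\ref{sec:exist}.

\section{Main results}\label{sec:main}

Fix $T>0$, $n\in\{2,3\}$ and a bounded domain $G\subset\R^n$ with $C^\infty$ boundary. Let $d(x)$ be the distance to $\partial G$ and $\nn$ the inward unit normal. The Wiener processes $w^k$, $k\ge1$, are defined on a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, and a repeated index $k$ is summed. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(G)$. Let $H$ be the orthogonal complement of $\nabla H^1(G)$ in $L^2(G;\R^n)$, let $P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1_0$, so that $V\subset H\subset V'$.

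We study
\begin{equation}\label{eq:NS}
du=P\bigl(\nu\Delta u-(u\cdot\nabla)u+\theta\Lambda_kP\Lambda_ku+f\bigr)\md t+P\bigl(\Lambda_ku+g^k\bigr)\md w^k_t,
\qquad u|_{\partial G}=0,
\end{equation}
where $\Lambda_ku=(\sigma_k\cdot\nabla)u+c_ku$ and $\theta\in\{0,\frac12\}$. The value $\theta=0$ gives It\^o noise, and $\theta=\frac12$ gives the It\^o form of Stratonovich noise. The choice $c_k=(D\sigma_k)^{\top}$ gives the Lie transport noise of~\cite{Holm}. With $\Lambda_k^*$ the formal adjoint of $\Lambda_k$, define $\cA:V\to V'$ by
\[
\langle\cA v,\varphi\rangle=-\nu(\nabla v,\nabla\varphi)+\theta(P\Lambda_kv,\Lambda_k^*\varphi).
\]

\begin{assumption}\label{ass:smooth}
The vector fields $\sigma_k$ and the matrix fields $c_k$ are deterministic and independent of time. The vector fields $f$ and $g^k$ are predictable. For every $m$, the quantity
\[
\|f\|^2_{C^m(\bar G)}+\sum_k\bigl(\|\sigma_k\|^2_{C^m(\bar G)}+\|c_k\|^2_{C^m(\bar G)}+\|g^k\|^2_{C^m(\bar G)}\bigr)
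\]
is bounded on $\Omega\times[0,T]$.
\end{assumption}

\begin{assumption}\label{ass:par}
There is $\kappa>0$ such that
$2\nu|\xi|^2-(1-2\theta)\sum_k(\sigma_k(x)\cdot\xi)^2\ge2\kappa|\xi|^2$ for all $x\in\bar G$ and $\xi\in\R^n$.
\end{assumption}

Both assumptions are in force throughout. For Stratonovich noise the second one only says that $\nu>0$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:NS} is a pair $(u,\tau)$, where $\tau\le T$ is a stopping time and $u$ is an adapted process on $[0,\tau]$, such that almost surely
\begin{enumerate}[label=\rm(\roman*)]
\item $u\in C([0,\tau];H)\cap L^2(0,\tau;V)\cap L^{p_0}(0,\tau;L^{q_0}(G))$, for some fixed $p_0,q_0$ with $n<q_0<\infty$ and $2/p_0+n/q_0=1$;
\item for all $\varphi\in V$ and $t\le\tau$,
\[
(u(t)-u(0),\varphi)=\int_0^t\bigl(\langle\cA u,\varphi\rangle+(u\otimes u,\nabla\varphi)+(f,\varphi)\bigr)\md s+\int_0^t(\Lambda_ku+g^k,\varphi)\md w^k_s .
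\]
\end{enumerate}
\end{definition}

The last space in (i) is Serrin's class. For $n=2$ every finite energy solution belongs to it, with $p_0=q_0=4$.

Let $\fX$ be the set of smooth vector fields on $\bar G$ that are tangent to $\partial G$. They act on vector-valued functions componentwise. A \emph{conormal operator} is a finite sum of compositions of fields from $\fX$ and multiplications by functions in $C^\infty(\bar G)$. Examples are the identity, tangential derivatives, and $d^jD^j$ near the boundary. On compact subsets of $G$ every differential operator with smooth coefficients agrees with a conormal one.

For $x\in\partial G$ put
\[
\rho(x)=\frac{\sum_k(\sigma_k\cdot\nn)^2(x)}{2\nu-(1-2\theta)\sum_k(\sigma_k\cdot\nn)^2(x)} .
\]
Let $\gamma$ be the standard Gaussian measure on $\R$. For $K,\delta\in\R$, $N\ge1$ and $\rho\ge0$ define
\begin{align*}
\lambda(K)&=\inf\Bigl\{\int|\varphi'|^2\md\gamma:\ \varphi\in C_c^\infty(-K,\infty),\ \int\varphi^2\md\gamma=1\Bigr\},\\
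\cE(N,\rho,\delta)&=\inf\Bigl\{\int\bigl(|\varphi'|^2+N\lambda(\sqrt\rho\,x+\delta)\varphi^2\bigr)\md\gamma:\ \varphi\in C_c^\infty(\R),\ \int\varphi^2\md\gamma=1\Bigr\},\\
\beta_0(\rho)&=\sup_{N\ge1}\frac{\min\{\cE(N,\rho,0),N\}-2}{N}.
\end{align*}
By Lemma~\ref{lem:exponents}, we have $0<\beta_0(\rho)\le\lambda(\sqrt\rho)<1$ for $\rho>0$, and
\begin{equation}\label{eq:asymp}
\lim_{\rho\to0}\beta_0(\rho)=\beta_0(0)=1,\qquad
\lim_{\rho\to\infty}\frac{\log\beta_0(\rho)}{\rho}=\lim_{\rho\to\infty}\frac{\log\lambda(\sqrt\rho)}{\rho}=-\frac12 .
\end{equation}

\begin{theorem}[Boundary regularity]\label{thm:holder}
Let $(u,\tau)$ be a solution of \eqref{eq:NS}, let $\cZ$ be a conormal operator, and let $t_1>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item Almost surely on $\{t_1<\tau\}$, the function $\cZ u$ is H\"older continuous on $\bar G\times[t_1,\tau]$ and vanishes on $\partial G\times[t_1,\tau]$.
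\item Let $x_0\in\partial G$ and $0<\beta<\beta_0(\rho(x_0))$. There is a neighborhood $\mathcal U$ of $x_0$, depending only on $x_0$, $\beta$, $G$ and the coefficients, such that almost surely on $\{t_1<\tau\}$
\[
\sup_{t_1\le t\le\tau}\|\cZ u(t)\|_{C^\beta(\mathcal U\cap\bar G)}<\infty .
\]
\item For each fixed $t\in(0,T]$, almost surely on $\{t\le\tau\}$, we have $\cZ u(t)\in C^\beta(\bar G)$ for all $\beta<1$.
\end{enumerate}
\end{theorem}

Thus solutions are classical at positive times. They are smooth in $x\in G$, and the no-slip condition holds at every boundary point and every time. The next theorem limits how far the exponent in (ii) can be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $x_0\in\partial G$ and $\rho=\rho(x_0)>0$. Let $(u,\tau)$ be a solution with $\tau>0$ almost surely, whose initial value is deterministic, belongs to $H\cap C^\infty(\bar G)$, and does not vanish at $x_0$. If $\beta>\lambda(\sqrt\rho)$, then almost surely there is a sequence $t_j\downarrow0$ in $(0,\tau)$ such that
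\[
\lim_{y\downarrow0}y^{-\beta}\,|u(t_j,x_0+y\nn(x_0))|=\infty\qquad\text{for every }j.
\]
If $\lambda(\sqrt\rho)<\frac12$, the sequence can be chosen so that in addition $u(t_j)\notin H^1(G)$ for every $j$.
\end{theorem}

\begin{theorem}[Classical solvability]\label{thm:exist}
For every $u_0\in H\cap H^1(G)$ there is a solution $(u,\tau)$ with $u(0)=u_0$ and $\tau>0$ almost surely. Any two solutions with initial value $u_0$ agree as long as both are defined, and they have the regularity stated in Theorem~\ref{thm:holder}.
\end{theorem}

\begin{remark}
For $n=2$ there is a unique solution with $\tau=T$ for every $u_0\in H$; see~\cite{AVcrit}. Theorem~\ref{thm:holder} then gives global classical solutions from all finite energy data.
\end{remark}

\begin{remark}
The initial value in Theorem~\ref{thm:sharp} slips along the wall, but the singularities also develop from data in $V$. Indeed, for almost every $t_0>0$ we have $u(t_0)\in V$ almost surely on $\{t_0<\tau\}$, and the probability of a singular time in $(t_0,\tau)$ tends to one as $t_0\to0$. So for large $\rho$ the space $V$ is not preserved by the flow, even in two dimensions.
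\end{remark}

\begin{remark}
For a given $\rho>0$ we do not identify the best exponent exactly; we show that it lies between $\beta_0(\rho)$ and $\lambda(\sqrt\rho)$. For $n=3$ we make no claim about weak solutions outside Serrin's class.
\end{remark}

\section{The model problem on a half-line}\label{sec:model}

In this section $a>0$ and $s=(s_k)\in\ell_2$ are constants with
\[
a\le a_0,\qquad \nu_0:=a-\tfrac12|s|^2\ge\kappa,\qquad\text{and we put }\rho=\frac{|s|^2}{2\nu_0},\quad b_t=s_kw^k_t .
\]
All estimates are uniform in such $a$ and $s$, for fixed $a_0$, $\kappa$ and $T$. We study the equation
\begin{equation}\label{eq:model}
dv=(av_{yy}+\mathsf F_y)\md t+(s_kv_y+\mathsf g^k)\md w^k_t\qquad\text{for }y>0,
\end{equation}
with a time-dependent Dirichlet datum.

\subsection{The exponents}

\begin{lemma}\label{lem:exponents}
The function $\lambda$ is positive, continuous and strictly decreasing, with $\lambda(0)=1$, $\lambda(-1)=2$, and $\log\lambda(K)\sim-K^2/2$ as $K\to\infty$. The functions $\cE(N,\cdot,\cdot)$ and $\beta_0$ are lower semicontinuous, and $\beta_0(0)=1$. For every $c>1$ there is $\varepsilon_c>0$ such that
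\[
\varepsilon_c\lambda(c\sqrt\rho)\le\beta_0(\rho)\le\lambda(\sqrt\rho)\qquad\text{for all }\rho\ge0 .
\]
\end{lemma}

\begin{proof}
The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact. Hence $\lambda(K)$ is the principal Dirichlet eigenvalue of $-\partial_x^2+x\partial_x$ on $(-K,\infty)$, and it is positive, continuous and strictly decreasing. The positive eigenfunctions $x$ on $(0,\infty)$ and $x^2-1$ on $(1,\infty)$ give the two values. The Gaussian Poincar\'e inequality and the Cauchy--Schwarz inequality give $\lambda(K)\ge\gamma((-\infty,-K])$. The test function $\min\{(x+K)^+,1\}$ gives $\lambda(K)\le2\gamma([-K,1-K])$ for $K\ge1$. The asymptotics follow.

Lower semicontinuity of $\cE$, and hence of $\beta_0$, follows from the compact embedding and Fatou's lemma. Since $\cE(N,0,0)=N$, we have $\beta_0(0)=1$. The test function $(x^2-1)\mathbf 1_{\{x>1\}}$ gives $\cE(N,\rho,0)\le2+N\lambda(\sqrt\rho)$, which is the upper bound.

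Let $\cE_M\le M$ be the infimum that defines $\cE$ when the potential is replaced by $M\mathbf 1_{\{x\le c\}}$. By compactness, $\cE_M\to\lambda(-c)>2$ as $M\to\infty$. Fix $M$ with $\cE_M>2$ and take $N=M/\lambda(c\sqrt\rho)\ge M$. Then $N\lambda(\sqrt\rho\,x)\ge M$ for $x\le c$, so $\min\{\cE(N,\rho,0),N\}\ge\cE_M$. This gives the lower bound with $\varepsilon_c=(\cE_M-2)/M$.
\end{proof}

\subsection{Survival above a Brownian wall}

Let $B$ be a Brownian motion on an auxiliary space with probability $\PP'$ and expectation $\E'$. For $y>0$ and $0\le r\le t$ put
\[
Y_r=y+b_t-b_{t-r}+\sqrt{2\nu_0}\,B_r,\qquad \varsigma=\inf\{r:Y_r\le0\},\qquad \pi_t(y,r)=\PP'(\varsigma>r).
\]
The random function $\pi_t(y,r)$ increases in $y$ and decreases in $r$. For $\alpha\in(0,1)$ let
\[
\fm_t(y)=\E'(\varsigma\wedge t)^{\alpha/2}=\frac\alpha2\int_0^tr^{\alpha/2-1}\pi_t(y,r)\md r .
\]

\begin{lemma}\label{lem:wall}
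Let $0<\alpha<1$ and $0<y\le1$.
\begin{enumerate}[label=\rm(\alph*)]
\item Let $\rho_0\ge0$ and $0<\beta<\beta_0(\rho_0)$. There is $\varepsilon=\varepsilon(\rho_0,\beta)>0$ such that, if $|\rho-\rho_0|\le\varepsilon$, then
\[
\Bigl\|\sup_{t\le T}\fm_t(y)\Bigr\|_{L^2(\Omega)}\le Cy^{\alpha\beta}.
\]
\item If $1\le q\le1/\alpha$ and $0<\alpha'<\alpha$, then $\|\fm_t(y)\|_{L^q(\Omega)}\le Cy^{\alpha'}$ for every $t\le T$ and every $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ such that $\zeta:=N\beta+2<\min\{\cE(N,\rho_0,0),N\}$. In particular $N>2$. By lower semicontinuity there are $\varepsilon,\delta>0$ with $\cE(N,\rho,\delta)\ge\zeta$ for $|\rho-\rho_0|\le\varepsilon$.

\medskip
\textit{Step 1. A fixed time.} We claim that
\begin{equation}\label{eq:fixed}
\E\,\pi_t(y,r)^N\le C(y/\sqrt r)^\zeta\qquad\text{for all }y>0,\ 0<r\le t .
\end{equation}
The processes $X_l=e^{-l}B_{e^{2l}}$ and $\Upsilon_l=e^{-l}|s|^{-1}(b_t-b_{t-e^{2l}})$ are stationary diffusions with generator $\partial_x^2-x\partial_x$ and invariant measure $\gamma$. (If $s=0$, take for $\Upsilon$ any such diffusion.) The semigroup of $X$ killed on leaving $(-K,\infty)$ has norm $e^{-\lambda(K)l}$ on $L^2(\gamma)$. Therefore
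\[
\PP'\bigl(X_l>-K(l)\text{ for }l_0\le l\le l_1\bigr)\le\exp\Bigl(-\int_{l_0}^{l_1}\lambda(K(l))\md l\Bigr)
\]
for step functions $K(\cdot)$, and, by approximation from above, for continuous ones.

Let $e^{l_0}=y/(\delta\sqrt{2\nu_0})$ and $e^{l_1}=\sqrt r$. We may assume $l_0<l_1$, since otherwise \eqref{eq:fixed} is trivial. If $\varsigma>r$, then $X_l>-(\sqrt\rho\,\Upsilon_l+\delta)$ on $[l_0,l_1]$. By the Feynman--Kac formula and the spectral theorem,
\[
\E\,\pi_t(y,r)^N\le\E\exp\Bigl(-\int_{l_0}^{l_1}N\lambda(\sqrt\rho\,\Upsilon_l+\delta)\md l\Bigr)\le e^{-(l_1-l_0)\cE(N,\rho,\delta)} .
\]
This proves \eqref{eq:fixed}.

\medskip
\textit{Step 2. All times.} Let $r\ge2y^2$, and let $\bar t\ge r/2$ be an integer multiple of $y^2$. For $t\in[\bar t,\bar t+y^2]$ with $t\ge r$, the Markov property of $B$ at time $t-\bar t$ gives
\[
\pi_t(y,r)\le\E'\,\pi_{\bar t}(y\Theta,r/2),\qquad
\Theta=1+y^{-1}\sup_{\bar t\le t'\le\bar t+y^2}|b_{t'}-b_{\bar t}|+\sqrt{2\nu_0}\,|B_1| .
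\]
The variable $\Theta$ is independent of $\cF_{\bar t}$, and its moments are bounded uniformly in $y$. Apply Jensen's inequality and \eqref{eq:fixed}, and sum over the at most $Ty^{-2}+1$ values of $\bar t$. With $\mu=\zeta/N<1$ we get
\[
\Bigl\|\sup_{r\le t\le T}\pi_t(y,r)\Bigr\|_{L^N(\Omega)}\le Cy^{-2/N}(y/\sqrt r)^{\mu}=Cy^\beta r^{-\mu/2}.
\]
For $r<2y^2$ this bound is trivial, because $\beta<\mu$. The left side is also at most one, so it is at most $C(y^\beta r^{-\mu/2})^\alpha$. Multiplying by $r^{\alpha/2-1}$ and integrating proves (a).

Under $\PP\otimes\PP'$ the process $Y-y$ is a Brownian motion with variance $2ar$ at time $r$. Hence $\E\pi_t(y,r)\le Cy/\sqrt r$. Since $\pi_t\le1$ and $\alpha'<1/q$, we get $\|\pi_t(y,r)\|_{L^q(\Omega)}\le C(y/\sqrt r)^{\alpha'}$. Integration in $r$ proves (b).
\end{proof}

\subsection{The Dirichlet problem}

\begin{proposition}\label{prop:model}
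Let $\tau\le T$ be a stopping time, $p\ge6$ and $0<\alpha<1-3/p$. Let $v$ be an adapted process with paths in $C([0,\tau];L^2(\R_+))\cap L^2(0,\tau;H^1(\R_+))$ that solves \eqref{eq:model} in the sense of distributions, with predictable $\mathsf F$ and $\mathsf g$. Assume that $v(t,0)=\phi(t)$ for almost every $t$, where $\phi$ is continuous and adapted. Assume also that the initial value $v_0$ is deterministic and Lipschitz with bounded support, and that
\[
\mathcal N:=\|v_0\|_{W^{1,p}(\R_+)}+\Bigl(\E\int_0^\tau\!\!\int_0^\infty\bigl(|\mathsf F|^p+|\mathsf g|_{\ell_2}^p\bigr)\md y\md t\Bigr)^{1/p}<\infty .
\]
Then there is a random variable $L$ with $\|L\|_{L^p(\Omega)}\le C\mathcal N$ such that almost surely, for all $0<t\le\tau$ and $y>0$,
\begin{gather}
|v(t,y)|\le L+\sup_{[0,\tau]}|\phi|,\label{eq:model-sup}\\
\bigl|v(t,y)-\phi(t)-\bigl(v_0(0)-\phi(0)\bigr)\pi_t(y,t)\bigr|\le\bigl(L+[\phi]_{C^{\alpha/2}[0,\tau]}\bigr)\bigl(y^\alpha+\fm_t(y)\bigr).\label{eq:model-exp}
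\end{gather}
\end{proposition}

\begin{proof}
\textit{Step 1. Removal of the forcing.} Extend $\mathsf F$ and $\mathsf g$ by zero to $y<0$ and $t>\tau$. Let $z$ solve \eqref{eq:model} on the whole line with $z(0,y)=v_0(|y|)$. By Krylov's $L^p$-theory~\cite[Theorems~5.1 and~7.2]{Krylov99}, $z$ belongs to $L^p(\Omega\times(0,T);W^{1,p})$ and to $L^p(\Omega;C^{\alpha_1-1/p}([0,T];H^{1-2\alpha_2,p}))$ whenever $1/p<\alpha_1<\alpha_2<1/2$, with norms at most $C\mathcal N$. By the Sobolev embedding, the random variable
\[
L:=2\Bigl(\sup|z|+\sup\frac{|z(t,y)-z(t',y')|}{|t-t'|^{\alpha/2}+|y-y'|^\alpha}\Bigr)
\]
satisfies $\|L\|_{L^p(\Omega)}\le C\mathcal N$. The function $\tilde v=v-z$ solves \eqref{eq:model} with $\mathsf F=0$, $\mathsf g=0$, zero initial value, and trace $\tilde\phi=\phi-z(\cdot,0)$.

By the It\^o--Wentzell formula for distributions~\cite{Krylov11}, applied after a cut-off, $\hat v(t,x)=\tilde v(t,x-b_t)$ solves $\hat v_t=\nu_0\hat v_{xx}$ in $\{x>b_t\}$. Hence $\tilde v$ and all its $y$-derivatives are continuous on $[0,\tau]\times(0,\infty)$, and the equation for $\tilde v$ holds pointwise there.

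\medskip
\textit{Step 2. A subsolution on the whole line.} Fix rational numbers $c$ and $t_0\ge0$, and let $\tau'=\tau\wedge\inf\{t\ge t_0:\tilde\phi(t)\ge c\}$. Let $\Psi$ be smooth and convex, with bounded $\Psi'$ and $\Psi''$, vanishing exactly on $(-\infty,c]$. Put $Q=\Psi(\tilde v)$ for $y>0$ and $Q=0$ for $y\le0$. For $y>0$, It\^o's formula gives
\begin{equation}\label{eq:Q}
dQ=\bigl(aQ_{yy}-\nu_0\Psi''(\tilde v)\tilde v_y^2\,\mathbf 1_{\{y>0\}}\bigr)\md t+s_kQ_y\md w^k_t .
\end{equation}
We claim that on $[t_0,\tau']$ this holds in the sense of distributions on all of $\R$. Test \eqref{eq:Q} with $\chi(y/\varepsilon)\varphi(y)$, where $\varphi\in C_c^\infty(\R)$, $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$, and integrate by parts once. For almost every $t\in[t_0,\tau']$ we have $\Psi(\tilde\phi)=\Psi'(\tilde\phi)=0$. Thus $Q\in H^1_{\rm loc}(\R)$ and $|Q_y|\le C|\tilde v-\tilde\phi|\,|\tilde v_y|$. The only term containing $\chi'$ is therefore bounded by
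\[
C\varepsilon^{-1}\int_0^\varepsilon|\tilde v-\tilde\phi|\,|\tilde v_y|\md y\le C\|\tilde v_y\|^2_{L^2(0,\varepsilon)},
\]
which tends to zero in $L^1(\md t)$. The other terms converge by dominated convergence, and the claim follows.

By the It\^o--Wentzell formula, $Q(t,x-b_t)$ is a subsolution of the heat equation on $(t_0,\tau')\times\R$. It is continuous in $t$ with values in $L^2_{\rm loc}$ and bounded in $L^2+L^\infty$. Testing with the heat kernel gives
\begin{equation}\label{eq:submean}
Q(t,y)\le\E'\,Q(t-r,Y_r)\qquad\text{for }t_0\le t-r<t\le\tau',\ y>0 .
\end{equation}
Almost surely this holds for all rational $c$ and $t_0$, and likewise for $-\tilde v$.

\medskip
\textit{Step 3. Boundedness and continuity.} Take $t_0=0$ and $c>\sup|\tilde\phi|$. Then $\tau'=\tau$ and $Q(0,\cdot)=0$, so $\tilde v\le c$ by \eqref{eq:submean}. By symmetry $|\tilde v|\le\sup|\tilde\phi|$, which proves \eqref{eq:model-sup}.

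Return to general $c$ and $t_0$. Iterate \eqref{eq:submean} along finer and finer partitions of $[0,t-t_0]$, and use that $Q=0$ for $y\le0$. For $t_0<t\le\tau'$ we obtain
\[
Q(t,y)\le\sup Q\cdot\PP'(Y_r\ge0\text{ for all }r\le t-t_0)\le\sup Q\cdot(t-t_0)^{-\alpha/2}\,\fm_t(2y).
\]
By Lemma~\ref{lem:wall}(a) and monotonicity, $\sup_t\fm_t(2y)\to0$ almost surely as $y\to0$. Given $t_*\in(0,\tau]$, we may take $c>\tilde\phi(t_*)$ arbitrarily close to $\tilde\phi(t_*)$, and then $t_0<t_*$ close to $t_*$. It follows that $\limsup\tilde v(t,y)\le\tilde\phi(t_*)$ as $(t,y)\to(t_*,0)$. By symmetry, $\tilde v$ is continuous up to $y=0$ for $t>0$, with boundary values $\tilde\phi$.

\medskip
\textit{Step 4. The expansion.} For fixed $\omega$, the process $\tilde v(t-r,Y_r)=\hat v(t-r,y+b_t+\sqrt{2\nu_0}B_r)$ is a bounded $\PP'$-martingale up to time $\varsigma\wedge t$, and $\PP'(\varsigma=t)=0$. Hence $\tilde v(t,y)=\E'[\tilde\phi(t-\varsigma);\varsigma<t]$. Equivalently,
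\[
\tilde v(t,y)-\tilde\phi(t)=-\tilde\phi(0)\pi_t(y,t)+\E'\bigl[\tilde\phi(t-\varsigma\wedge t)-\tilde\phi(t)\bigr].
\]
Here $-\tilde\phi(0)=v_0(0)-\phi(0)$, and the last term is at most $[\tilde\phi]_{C^{\alpha/2}}\fm_t(y)$ in absolute value. Adding $z(t,y)-z(t,0)$ gives \eqref{eq:model-exp}.
\end{proof}

\section{Conormal regularity}\label{sec:conormal}

Fix finitely many fields that generate $\fX$ as a module over $C^\infty(\bar G)$. For a word $I$ in these fields, $Z^I$ denotes the corresponding composition and $|I|$ its length. For $Z\in\fX$, let $e^{hZ}$ be composition with the flow of $Z$ at time $h$.

\subsection{The linear problem}

Let $\cX(t)=C([0,t];L^2(G))\cap L^2(0,t;H^1_0(G))$, and let $\bX$ be the space of adapted processes in $L^2(\Omega;\cX(T))$. Let $\bD$ be the Hilbert space of quadruples $\cD=(v_0,\mathsf f,\mathsf F,\mathsf g)$. Here $v_0\in L^2(\Omega,\cF_0;L^2(G))$, and $\mathsf f,\mathsf F,\mathsf g$ are predictable and square integrable on $\Omega\times(0,T)\times G$, with values in $\R^n$, $\R^{n\times n}$ and $\ell_2(\R^n)$. The spaces $H^m_\co$, $\cX^m(t)$, $\bX^m$ and $\bD^m$ consist of the elements of $L^2(G)$, $\cX(t)$, $\bX$ and $\bD$ whose derivatives $Z^I$, $|I|\le m$, belong to the same space. On each of these four basic spaces $e^{hZ}$ is a strongly continuous group with generator $Z$.

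The operator $\Lambda_k+\Lambda_k^*$ has order zero. So Assumption~\ref{ass:par} gives, for $v\in V$,
\begin{equation}\label{eq:coercive}
\begin{aligned}
2\langle\cA v,v\rangle+\sum_k\|P\Lambda_kv\|^2
&=-2\nu\|\nabla v\|^2+(1-2\theta)\sum_k\|P\Lambda_kv\|^2+2\theta\bigl(P\Lambda_kv,(\Lambda_k+\Lambda_k^*)v\bigr)\\
&\le-\kappa\|\nabla v\|^2+C\|v\|^2 .
\end{aligned}
\end{equation}
By the variational theory~\cite{KR}, the problem
\begin{equation}\label{eq:linear}
dv=(\cA v+\mathsf f+\dv\mathsf F)\md t+P(\Lambda_kv+\mathsf g^k)\md w^k_t\quad\text{in }V',\qquad v(0)=Pv_0,
\end{equation}
has a unique solution $v=\cS\cD$, and $\cS:\bD\to\bX$ is bounded. The same holds with an arbitrary square integrable $V'$-valued drift forcing, and uniqueness holds up to any stopping time.

The H\"older and Gagliardo--Nirenberg inequalities give, for $v\in H^1_0$ and $\varepsilon>0$,
\begin{equation}\label{eq:GN}
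\|\varpi v\|^2\le\varepsilon\|\nabla v\|^2+C_\varepsilon\|\varpi\|_{L^{q_0}}^{p_0}\|v\|^2 .
\end{equation}

\begin{lemma}\label{lem:serrin}
Let $v=\cS(v_0,\mathsf f,\mathsf F,\mathsf g)$. Suppose that $|\mathsf F|\le\varpi|v|+\mathsf F_0$, where $\varpi$ is predictable and $\|\varpi\|_{L^{p_0}(0,T;L^{q_0})}\le R$ almost surely. Then $\|v\|_{\bX}\le C(R)\|(v_0,\mathsf f,\mathsf F_0,\mathsf g)\|_{L^2}$. The same holds if $\varpi$ is a sum of two such fields with different pairs $(p_0,q_0)$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\|v(t)\|^2\exp\bigl(-C\int_0^t(1+\|\varpi\|_{L^{q_0}}^{p_0})\md s\bigr)$ with $C$ large, and use \eqref{eq:coercive} and \eqref{eq:GN}. This bounds $\E\int_0^T(\|\nabla v\|^2+\|\varpi\|_{L^{q_0}}^{p_0}\|v\|^2)\md t$ by the square of the asserted right side. By \eqref{eq:GN}, $\mathsf F$ has the same bound in $L^2$, and $\cS$ is bounded. For a sum, put both norms in the exponent.
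\end{proof}

\subsection{A triangular factorization}

Let $A=-P\Delta$ be the Stokes operator, so that $\|A^{1/2}v\|=\|\nabla v\|$. We use two classical facts~\cite{Temam}: $P$ is bounded on every $H^m(G)$, and $\|v\|_{H^2}\le C\|Av\|$ on the domain of $A$. For a matrix field $\mathsf m$, the operator $P\mathsf m$ is bounded on $H$, but in general not on $V$ or $V'$. The next lemma splits it into two factors, each bounded on one of these spaces.

\begin{lemma}\label{lem:factor}
On a neighborhood of the identity matrix in $C^1(\bar G;\R^{n\times n})$ there are smooth maps
\[
\mathsf m\mapsto\mathsf L(\mathsf m)\in\mathcal L(H)\cap\mathcal L(V'),\qquad \mathsf m\mapsto\mathsf R(\mathsf m)\in\mathcal L(H)\cap\mathcal L(V),
\]
whose values are invertible in these algebras, such that $\mathsf L(I)=\mathsf R(I)=I$ and $\mathsf L(\mathsf m)P\mathsf m=\mathsf R(\mathsf m)$ on $H$.
\end{lemma}

\begin{proof}
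Let $\Pi_j$, $j\in\mathbb Z$, be the spectral projection of $A^{1/2}$ for the interval $[2^j,2^{j+1})$. We first show that
\begin{equation}\label{eq:offdiag}
\|\Pi_iP\mathsf m\Pi_j\|_{\mathcal L(H)}\le C\|\mathsf m\|_{C^1}2^{-|i-j|/2}.
\end{equation}
By taking adjoints we may assume $i\ge j$, and we normalize $\|\mathsf m\|_{C^1}=1$. Let $v=\Pi_jv$ and $\varphi=\Pi_i\varphi$ be unit vectors, and put $\tilde v=P\mathsf mv$ and $\psi=A^{-1}\varphi$. Then $\|\tilde v\|\le C$, $\|\tilde v\|_{H^1}\le C2^j$, $\|\nabla\psi\|\le2^{-i}$ and $\|\psi\|_{H^2}\le C$. By the trace inequality $\|\cdot\|^2_{L^2(\partial G)}\le C\|\cdot\|\,\|\cdot\|_{H^1}$,
\[
|(\tilde v,\varphi)|=|(\tilde v,\Delta\psi)|\le\|\nabla\tilde v\|\,\|\nabla\psi\|+\|\tilde v\|_{L^2(\partial G)}\|\nabla\psi\|_{L^2(\partial G)}\le C2^{j-i}+C2^{(j-i)/2}.
\]
This proves \eqref{eq:offdiag}.

Let $\mathcal W$ be the Banach algebra of operators $\mathcal K$ on $H$ with finite norm
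\[
\|\mathcal K\|_{\mathcal W}=\sum_{l\in\mathbb Z}\ \sup_{i-j=l}\|\Pi_i\mathcal K\Pi_j\|_{\mathcal L(H)} .
\]
It embeds in $\mathcal L(H)$. The truncations $\mathcal K_+=\sum_{i\le j}\Pi_i\mathcal K\Pi_j$ and $\mathcal K_-=\mathcal K-\mathcal K_+$ do not increase the norm of $\mathcal W$. Since $\mathcal K_+$ does not raise frequencies, $\|\mathcal K_+\|_{\mathcal L(V)}\le2\|\mathcal K\|_{\mathcal W}$. By duality, $\|\mathcal K_-\|_{\mathcal L(V')}\le2\|\mathcal K\|_{\mathcal W}$.

By \eqref{eq:offdiag}, $\mathcal M=P(\mathsf m-I)$ is small in $\mathcal W$ when $\mathsf m$ is close to $I$. A Neumann series then solves the linear equation $\mathcal K=\mathcal M-\mathcal K_-\mathcal M$ in $\mathcal W$, and the solution is small and analytic in $\mathcal M$. This equation says that $(I-\mathcal K_-)(I+\mathcal M)=I+\mathcal K_+$. Take $\mathsf L=I-\mathcal K_-$ and $\mathsf R=I+\mathcal K_+$.
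\end{proof}

\subsection{Commutators}

\begin{proposition}\label{prop:commute}
Let $m\ge0$. The operator $\cS$ is bounded from $\bD^m$ to $\bX^m$, and $P$ is bounded on $H^m_\co$. If $Z_0\in\fX$ and $\delta_h=(e^{hZ_0}-1)/h$, then for $|I|\le m$ and all small $h\ne0$,
\begin{equation}\label{eq:commute}
\|\delta_hZ^I\cS\cD-\cS\delta_hZ^I\cD\|_{\bX}\le C\|\cD\|_{\bD^m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z^I=Z_1\cdots Z_m$, and for $h\in\R^{m+1}$ put $C_h=e^{h_0Z_0}\cdots e^{h_mZ_m}$. We show that
\begin{equation}\label{eq:smooth}
h\mapsto\cS_h:=C_h\cS C_h^{-1}\in\mathcal L(\bD,\bX)\quad\text{is $C^\infty$ near }h=0 .
\end{equation}

\medskip
\textit{Step 1. An automorphism of the triple $V\subset H\subset V'$.} Write $C_hv=v\circ\Phi$, where $\Phi=\Phi_h$ is a diffeomorphism of $\bar G$, and let $J=\det D\Phi$. The Piola transform $U_hv=J(D\Phi)^{-1}C_hv$ satisfies
\begin{equation}\label{eq:piola}
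(v,U_h^{-1}\varphi)=\bigl((D\Phi)^\top C_hv,\varphi\bigr).
\end{equation}
Taking $v$ to be a gradient shows that $U_h$ maps $H$ onto $H$, and hence $V$ onto $V$. Define an isomorphism $T_h$ of $V'$ by $\langle T_hv,\varphi\rangle=\langle v,U_h^{-1}\varphi\rangle$. By \eqref{eq:piola}, $T_h=P\mathsf m_hU_h$ on $H$, where $\mathsf m_h=J^{-1}(D\Phi)^\top D\Phi$. Put $\mathsf L_h=\mathsf L(\mathsf m_h)$ and $\mathsf R_h=\mathsf R(\mathsf m_h)$. By Lemma~\ref{lem:factor},
\[
S_h:=\mathsf R_hU_h=\mathsf L_hT_h\quad\text{on }H.
\]
The first expression is an isomorphism of $V$ and of $H$, and the second extends to an isomorphism of $V'$.

\medskip
\textit{Step 2. The conjugated equation.} Let $v=\cS\cD$. By Step~1 we may apply $S_h$ to \eqref{eq:linear}. So $v^h=S_hv$ solves a variational equation with the operators $S_h\cA S_h^{-1}$ and $S_hP\Lambda_kS_h^{-1}$. We claim that these are smooth in $h$ with values in $\mathcal L(V,V')$ and $\mathcal L(V,\ell_2(H))$.

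Regard $\Lambda_k$ also as a map $H\to V'$, through $\langle\Lambda_kv,\varphi\rangle=(v,\Lambda_k^*\varphi)$. Then $\cA=-\nu A+\theta\Lambda_k(P\Lambda_k)$. Let $\mathcal B$ be one of $A:V\to V'$, $P\Lambda_k:V\to H$ and $\Lambda_k:H\to V'$. Then
\[
S_h\mathcal BS_h^{-1}=\mathsf L_h\,(T_h\mathcal BU_h^{-1})\,\mathsf R_h^{-1}.
\]
The middle factor is the operator of the bilinear form
\[
(\nabla U_h^{-1}v,\nabla U_h^{-1}\varphi),\qquad(\Lambda_kU_h^{-1}v,U_h^{-1}\varphi),\qquad(U_h^{-1}v,\Lambda_k^*U_h^{-1}\varphi)
\]
on $V\times V$, $V\times H$ and $H\times V$, respectively. Substitute $x\mapsto\Phi(x)$ in the integrals. Each form becomes the integral of a bilinear expression in $v$, $\varphi$, and the first derivatives of whichever of them lies in $V$. The coefficients are smooth in $(h,x)$, with values in $\ell_2$ where they depend on $k$. This proves the claim. The same substitution shows that the new data $S_hPv_0$, $S_h(\mathsf f+\dv\mathsf F)$ and $S_hP\mathsf g^k$ are obtained from $C_h\cD$ by bounded operators that are smooth in $h$.

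Move the differences between the operators at $h$ and at $0$ into the data, and sum a Neumann series. This shows that the solution operator of the conjugated equation is smooth in $h$. Since $C_hv=J^{-1}D\Phi\,\mathsf R_h^{-1}v^h$, we obtain \eqref{eq:smooth}.

\medskip
\textit{Step 3. Differentiation.} For $\cD\in\bD^m$, differentiate the identity $C_h\cS\cD=\cS_hC_h\cD$ at zero, successively in $h_m,\dots,h_1$. We get
\[
e^{h_0Z_0}Z^I\cS\cD=\sum_{I'}\cS^{I,I'}(h_0)\,e^{h_0Z_0}Z^{I'}\cD .
\]
Here $I'$ runs over the subwords of $I$, each $\cS^{I,I'}$ is smooth with values in $\mathcal L(\bD,\bX)$, and $\cS^{I,I}(0)=\cS$. Setting $h_0=0$ shows that $\cS:\bD^m\to\bX^m$ is bounded. Evaluating at $t=0$ gives the bound for $P$. Finally, take a difference quotient in $h_0$. Since $\|\delta_hZ^{I'}\cD\|_{\bD}\le C\|\cD\|_{\bD^m}$ for $|I'|<m$, this gives \eqref{eq:commute}.
\end{proof}

\subsection{The nonlinear problem}

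We need an anisotropic Sobolev inequality of the kind used in~\cite{Iftimie}:
\begin{equation}\label{eq:aniso}
\|v\|_{L^6}\le C\|v\|_{H^1_\co}^{2/3}\|v\|_{H^1}^{1/3}\qquad\text{for }v\in H^1_0(G).
\end{equation}
To prove it, localize, flatten the boundary and extend by zero. The embedding $H^{1/3}(\R)\subset L^6(\R)$, applied in each variable, bounds $\|v\|_{L^6}$ by the $L^2$-norm of $\prod_i\langle\xi_i\rangle^{1/3}\hat v$. Since $n\le3$, the weight is at most $\langle\xi'\rangle^{2/3}\langle\xi\rangle^{1/3}$, where $\xi'$ is the tangential frequency. H\"older's inequality gives \eqref{eq:aniso}. In particular $\|v\|_{L^6}^2\le C\|v\|_{H^1_\co}\|v\|_{H^1}$. Together with $\|v\|_{L^3}^2\le C\|v\|\,\|v\|_{H^1}$, this yields on $(0,t)$
\begin{equation}\label{eq:embed}
\|v\|_{L^6L^6}\le C\|v\|_{\cX^1(t)},\qquad
\|v\|^2_{L^4L^6}\le C\|v\|_{L^\infty H^1_\co}\|v\|_{L^2H^1},\qquad
\|v\|_{L^4L^3}\le C\|v\|_{\cX(t)} .
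\end{equation}

\begin{proposition}\label{prop:conormal}
Let $(u,\tau)$ be a solution, and let $\eta\in C^\infty([0,T])$ vanish near zero. Then almost surely $\eta u\in\cX^m(\tau)$ for every $m$. If $u(0)\in C^\infty(\bar G)$ is deterministic, one may take $\eta\equiv1$.
\end{proposition}

\begin{proof}
The case $m=0$ holds by definition. Assume the assertion for $m$ and all cut-offs. Let $\eta_1$ be a cut-off equal to one on the support of $\eta$ (or $\eta_1\equiv1$ if $\eta\equiv1$), and put $\bar u=\eta_1u$. For large $R$ let $\tau_R$ be the first time at which $\|\bar u\|_{\cX^m(t)}+\|\bar u\|_{L^{p_0}(0,t;L^{q_0})}$ reaches $R$, or $\tau$ if there is none. Then $\PP(\tau_R=\tau)\to1$. Below, constants may depend on $R$. Write $\mathbf 1$ for the indicator of $\{t\le\tau_R\}$, and put
\[
\mathsf F=-\mathbf 1\,\eta\,\bar u\otimes\bar u,\qquad
\cD=\bigl(\eta(0)u(0),\ \mathbf 1(\eta f+\eta'\bar u),\ \mathsf F,\ \mathbf 1\,\eta g\bigr),\qquad v=\cS\cD .
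\]
All components of $\cD$ other than $\mathsf F$ have $m+1$ conormal derivatives in $L^2$, because $Z^I\bar u\in L^2H^1$ for $|I|\le m$. The component $\mathsf F$ has $m$ such derivatives. For $m=0$ this follows from \eqref{eq:GN}. For $m\ge1$, each product in the Leibniz formula has a factor of order at most $m-1$; by \eqref{eq:embed}, that factor is in $L^4L^6$ and the other is in $L^4L^3$. Hence $\cD\in\bD^m$ and $v\in\bX^m$. By uniqueness, $v=\eta u$ on $[0,\tau_R]$.

Fix $Z_0\in\fX$ and let $\mathcal Q_h^2=\sum_{|I|\le m}\|\delta_hZ^Iv\|_{\bX}^2$, which is finite for $h\ne0$. Use the Leibniz formulas for $Z^I$ and $\delta_h$, and place $\eta$ on the factor that carries $\delta_h$. This gives
\begin{equation}\label{eq:leibniz}
|\delta_hZ^I\mathsf F|\le\varpi\,|\delta_hZ^Iv|+\mathbf 1\sum_{I'\ne I}|\delta_hZ^{I'}v|\bigl(|Z^{I''}\bar u|+|e^{hZ_0}Z^{I''}\bar u|\bigr).
\end{equation}
Here $I'$ runs over the proper subwords of $I$, $I''$ is the complementary subword, and $\varpi=\mathbf 1(|\bar u|+|e^{hZ_0}\bar u|)$ is bounded in $L^{p_0}L^{q_0}$.

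In the sum, the last factor is bounded in $L^4(0,\tau_R;L^3)$. Since $|I'|<m$, the factor $\delta_hZ^{I'}v$ is bounded in $L^2(0,\tau_R;H^1)$. For $Z\in\fX$, the commutator $[Z,\delta_h]$ is $e^{hZ_0}$ times a field in $\fX$ that stays bounded as $h\to0$. Therefore, on $[0,\tau_R]$,
\[
\|\delta_hZ^{I'}v\|_{L^\infty H^1_\co}\le C+C\sum_{|\tilde I|\le m}\|\delta_hZ^{\tilde I}v\|_{L^\infty L^2}.
\]
By the second inequality in \eqref{eq:embed}, the sum in \eqref{eq:leibniz} has squared norm at most $C(1+\mathcal Q_h)$ in $L^2(\Omega\times(0,T)\times G)$.

By \eqref{eq:commute}, $\delta_hZ^Iv=\cS\delta_hZ^I\cD+r$ with $\|r\|_{\bX}\le C$, and $\varpi|r|$ is bounded in $L^2$ by \eqref{eq:GN}. Lemma~\ref{lem:serrin}, applied to $\cS\delta_hZ^I\cD$, now gives $\mathcal Q_h^2\le C(1+\mathcal Q_h)$. So $\mathcal Q_h$ is bounded as $h\to0$. By \eqref{eq:leibniz}, $\delta_hZ^I\mathsf F$ is bounded in $L^2$, and hence $Z_0Z^I\mathsf F\in L^2$. Thus $\cD\in\bD^{m+1}$, and $v\in\bX^{m+1}$ by Proposition~\ref{prop:commute}. Let $R\to\infty$.
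\end{proof}

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

We treat two cases together. In the first, $t_1>0$ is arbitrary, and $\eta$ is a smooth cut-off that vanishes near $[0,t_1]$ and equals one for $t\ge2t_1$. In the second, which is needed only in Section~\ref{sec:sharp}, $u(0)\in C^\infty(\bar G)$ is deterministic, $t_1=0$ and $\eta\equiv1$. Put $\cT=[t_1,\tau]$. Statements about $\cT$ are meant almost surely on $\{t_1<\tau\}$. By Proposition~\ref{prop:conormal} and \eqref{eq:embed}, for every conormal operator $\cZ$,
\begin{equation}\label{eq:start}
\cZ u\in C(\cT;L^2)\cap L^2(\cT;H^1_0)\cap L^6(\cT\times G).
\end{equation}
In particular $u$ is smooth in $x\in G$, with derivatives that are continuous in $t$.

\subsection{Elimination of the pressure}

For $v\in V$, the skew-symmetric matrix $v\otimes\sigma_k-\sigma_k\otimes v$ belongs to $H^1_0$, so its divergence belongs to $H$. This divergence equals $\Lambda_kv-M_kv$, where $M_k=c_k+D\sigma_k-(\dv\sigma_k)I$. Hence the pressure part of the noise has order zero: for almost every $t$,
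\begin{equation}\label{eq:noisepressure}
P\Lambda_ku=\Lambda_ku-\nabla\tilde p_k,\qquad\nabla\tilde p_k=(I-P)(M_ku).
\end{equation}
Moreover $\Lambda_k\nabla\tilde p_k=\nabla(\sigma_k\cdot\nabla\tilde p_k)+(c_k-(D\sigma_k)^\top)\nabla\tilde p_k$. Therefore, when tested with divergence-free fields in $C_c^\infty(G)$,
\begin{equation}\label{eq:local}
du=\Bigl(\nu\Delta u+\theta\sum_k\Lambda_k^2u-(u\cdot\nabla)u+\tilde f\Bigr)\md t+(\Lambda_ku+g^k)\md w^k_t ,
\end{equation}
where $\tilde f=f+\theta((D\sigma_k)^\top-c_k)\nabla\tilde p_k$. By \eqref{eq:start} and Proposition~\ref{prop:commute}, $\tilde f\in L^\infty(\cT;H^m_\co)$ for every $m$.

Fix $x_0\in\partial G$ and use normal coordinates
\[
x=X(x',y)=\xi(x')+y\,\nn(\xi(x')),\qquad x'\in O,\quad 0\le y\le y_0 .
\]
Here $O\subset\R^{n-1}$ is a small ball centered at $0$, and $\xi$ parametrizes $\partial G$ with $\xi(0)=x_0$. Write $\partial_i=\partial/\partial x_i'$ for $i<n$. The operators $\partial_i$ and $y\partial_y$ are restrictions of fields in $\fX$. Put
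\[
u_i=u\cdot\partial_iX,\qquad u_n=u\cdot\nn,\qquad s_k(x')=(\sigma_k\cdot\nn)(\xi(x')),\qquad a(x')=\nu+\theta|s(x')|^2 .
\]
Then $a-\frac12|s|^2\ge\kappa$, and the ratio $\rho$ of Section~\ref{sec:model} is $\rho(\xi(x'))$.

By \eqref{eq:start} and the Sobolev embedding in $x'$, every $\cZ u$ is bounded in $L^2(0,y_0)$, uniformly in $(t,x')$. The condition $\dv u=0$ expresses $\partial_yu_n$ through conormal derivatives of $u$, and $u_n=0$ at $y=0$. Hence $u_n$ and all its $x'$-derivatives are bounded.

Fix $i<n$ and a function $\chi\in C_c^\infty([0,y_0))$ equal to one near zero. Define
\begin{equation}\label{eq:defv}
\omega=\partial_yu_i-\partial_iu_n,\qquad v=-\int_y^\infty\chi\omega\md y'=\chi u_i+\psi,\qquad
\psi=\int_y^\infty(\chi'u_i+\chi\partial_iu_n)\md y' .
\end{equation}
The function $\psi$ is continuous, $\psi_y$ is bounded, and the trace of $v$ is $\phi=\psi|_{y=0}$. Consequently, for small $y$,
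\begin{equation}\label{eq:uv}
|u_i(t,x',y)-(v(t,x',y)-\phi(t,x'))|\le Cy,
\end{equation}
with an almost surely finite constant $C$.

Let $\cG_p$ be the class of predictable fields on $\cT\times O\times(0,y_0)$ all of whose $x'$-derivatives belong almost surely to $L^p$ of this set. Fields carrying the index $k$ are measured in $\ell_2$.

\begin{lemma}\label{lem:reduce}
Let $p\ge6$, and suppose that $\cZ u\in L^p(\cT\times G)$ for every conormal operator $\cZ$. Then there are $\mathsf F,\mathsf g\in\cG_p$, extended by zero for $y>y_0$, such that for every $x'\in O$ the function $\eta v(\cdot,x',\cdot)$ solves \eqref{eq:model} on $[0,\tau]$, with the constants $a(x')$ and $s(x')$.
\end{lemma}

\begin{proof}
The class $\cG_p$ contains every $\cZ u$. It is stable under $\partial_i$, under multiplication by smooth functions, and under $\varphi\mapsto\int_y^{y_0}\varphi$. If all $x'$-derivatives of a predictable field are bounded in $L^1(0,y_0)$, uniformly in $(t,x')$, then the field belongs to $\partial_y\cG_p$.

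In the coordinates, $\Lambda_k-s_k\partial_y$ is conormal, and
\[
\nu\Delta+\theta\sum_k\Lambda_k^2=a\partial_y^2+\partial_y\cZ_1+\cZ_2
\]
with conormal operators $\cZ_1$ and $\cZ_2$. The convective term equals $\partial_y(u_nu)$ plus products of two conormal derivatives of $u$. Here $u_nu\in\cG_p$. The products, as well as $\tilde f$, are bounded in $L^1(0,y_0)$ with all their $x'$-derivatives. So \eqref{eq:local} takes the form
\[
du=(a\partial_y^2u+\partial_y\mathsf F_1)\md t+(s_k\partial_yu+\mathsf g_1^k)\md w^k_t,\qquad\mathsf F_1,\mathsf g_1\in\cG_p,
\]
for divergence-free test fields.

The operator $\mathcal R\varphi=\partial_y(\varphi\cdot\partial_iX)-\partial_i(\varphi\cdot\nn)$ annihilates gradients. Its adjoint thus produces divergence-free test fields, and we may apply $\mathcal R$ to the equation. We have $\mathcal Ru=\omega$. Since $\partial_iX$ is affine in $y$, with slope $\partial_i\nn$,
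\begin{align*}
\mathcal R(a\partial_y^2u)&=a\partial_y^2\omega+\partial_y^2\bigl(a\partial_iu_n-\partial_i(au_n)-2a\,u\cdot\partial_i\nn\bigr),\\
\mathcal R(s_k\partial_yu)&=s_k\partial_y\omega+\partial_y\bigl(s_k\partial_iu_n-\partial_i(s_ku_n)-s_k\,u\cdot\partial_i\nn\bigr).
\end{align*}
Also $\mathcal R\cG_p\subset\partial_y\cG_p$ and $\mathcal R\partial_y\cG_p\subset\partial_y^2\cG_p$. Hence, in the sense of distributions,
\[
d\omega=(a\partial_y^2\omega+\partial_y^2\mathsf F_2)\md t+(s_k\partial_y\omega+\partial_y\mathsf g_2^k)\md w^k_t,\qquad\mathsf F_2,\mathsf g_2\in\cG_p .
\]
Now apply the operator $\mathcal I\varphi=-\int_y^\infty\chi\varphi$. It acts on distributions and satisfies
\[
\mathcal I\partial_y\varphi=\chi\varphi+\int_y^\infty\chi'\varphi,\qquad
\mathcal I\partial_y^2\varphi=\partial_y(\chi\varphi)-2\chi'\varphi-\int_y^\infty\chi''\varphi .
\]
We have $\mathcal I\omega=v$ and $\chi\omega=v_y$. The fields $\chi'\omega$ and $\chi''\omega$ vanish near $y=0$, so they belong to $\cG_p$. This gives \eqref{eq:model} for $v$ on $\cT$. Multiplication by $\eta$ adds the drift $\eta'v\in\partial_y\cG_p$. All terms are smooth in $x'$ by the Sobolev embedding, so the equation holds for each fixed $x'$.
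\end{proof}

\subsection{Higher integrability}

We shall twice use the following interpolation. In the variables $(x',\log y)$, conormal derivatives are ordinary derivatives. By \eqref{eq:start}, on the strip $O\times\{l<\log y<l+1\}$ every $H^m$-norm of $u(t)$ in these variables is at most $C_me^{-l/2}$. On such a strip $\|u\|_{C^j}\le C\|u\|_{L^1}^{1-\vartheta}\|u\|_{H^m}^\vartheta$, where $\vartheta\to0$ as $m\to\infty$. Thus, for $\mu\ge0$ and uniformly on any set of times in $\cT$,
\begin{equation}\label{eq:interp}
\|u(t,\cdot,y)\|_{L^1(O)}\le Cy^\mu\quad\Longrightarrow\quad|\cZ u(t,x',y)|\le C'y^{\mu'}\ \text{ for all }\mu'<\mu\text{ and all }\cZ .
\end{equation}

\begin{lemma}\label{lem:Lq}
For every conormal operator $\cZ$ and every $q<\infty$, we have $\sup_{t\in\cT}\|\cZ u(t)\|_{L^q(G)}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:start}, Lemma~\ref{lem:reduce} applies with $p=6$. Let $\tau_R$ be the first time at which
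\begin{equation}\label{eq:stop}
\int_0^t\!\!\int_0^\infty\sup_{x'}\bigl(|\mathsf F|^p+|\mathsf g|_{\ell_2}^p\bigr)\md y\md t'+\sup_{x'}\|\eta\phi(\cdot,x')\|_{C[0,t]}
\end{equation}
exceeds $R$, or $\tau$ if there is none. Then $\PP(\tau_R=\tau)\to1$. By \eqref{eq:model-sup}, we have $\E\sup_{t\le\tau_R,\,y>0}|\eta v(t,x',y)|\le C(R)$ for each $x'$. Integrate over $x'\in O$ and use \eqref{eq:uv} and the boundedness of $u_n$. We find that $\|\eta u(t,\cdot,y)\|_{L^1(O)}$ is almost surely bounded in $(t,y)$. By \eqref{eq:interp}, $|\cZ u|\le Cy^{-\varepsilon}$ for every $\varepsilon>0$, on the times where $\eta=1$. Finitely many charts cover the boundary, and in the first case $t_1$ is arbitrary.
\end{proof}

\subsection{Time regularity of the boundary datum}

\begin{lemma}\label{lem:time}
For every $\alpha<1$, we have $u\in C^{\alpha/2}(\cT;(H^7(G))')$ and $\sup_{x'\in O}\|\phi(\cdot,x')\|_{C^{\alpha/2}(\cT)}<\infty$.
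\end{lemma}

\begin{proof}
Let $\Xi\in C^\infty(\bar G;\R^n)$ with $\|\Xi\|_{H^5}=1$, and put $\varphi=P\Xi$. Then $\|\varphi\|_{C^3}\le C$ and $\varphi\cdot\nn=0$ on $\partial G$. Following Kato~\cite{Kato}, define for small $\varepsilon$
\[
\varphi_\varepsilon=\varphi-\dv\bigl(\chi(d/\varepsilon)\,d\,(\varphi\otimes\nabla d-\nabla d\otimes\varphi)\bigr).
\]
The corrector is divergence-free, equals $\varphi$ on $\partial G$, and is supported in $\{d\le C\varepsilon\}$. Its derivatives of order $j\le2$ are at most $C\varepsilon^{-j}$. In particular $\varphi_\varepsilon\in V$.

Fix $q\ge2$. By Lemma~\ref{lem:Lq} we may stop $u$ at the first time after $t_1$ at which $\|u\|_{L^q}$ exceeds $R$, and so assume $\|u\|_{L^q}\le R$. Then $|(u,\Xi)-(u,\varphi_\varepsilon)|\le C\varepsilon^{1-1/q}$. By \eqref{eq:noisepressure} and integration by parts, the drift of $(u,\varphi_\varepsilon)$ is
\[
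\Bigl(u,\nu\Delta\varphi_\varepsilon+\theta\sum_k(\Lambda_k^*)^2\varphi_\varepsilon\Bigr)-\theta(\nabla\tilde p_k,\Lambda_k^*\varphi_\varepsilon)+(u\otimes u,\nabla\varphi_\varepsilon)+(f,\varphi_\varepsilon).
\]
These terms are $O(\varepsilon^{-1-1/q})$, $O(\varepsilon^{-1/2})$, $O(\varepsilon^{-1})$ and $O(1)$. The diffusion coefficient $(u,\Lambda_k^*\varphi_\varepsilon)+(g^k,\varphi_\varepsilon)$ is $O(\varepsilon^{-1/q})$ in $\ell_2$. Take $\varepsilon$ proportional to $|t-t'|^{1/2}$. For every $N\ge2$, the Burkholder--Davis--Gundy inequality gives
\[
\|(u(t)-u(t'),\Xi)\|_{L^N(\Omega)}\le C|t-t'|^{(1-1/q)/2}\,\|\Xi\|_{H^5}.
\]
The embedding $H^7(G)\subset H^5(G)$ is Hilbert--Schmidt. Summing over an orthonormal basis of $H^7$ gives the same bound for $u(t)-u(t')$ in $L^N(\Omega;(H^7)')$. Kolmogorov's criterion proves the first assertion, since $q$ and $N$ are arbitrary.

By \eqref{eq:defv}, for $\zeta\in C_c^\infty(O)$ we have $\int_O\phi(t,x')\zeta(x')\md x'=(u(t),\Xi_\zeta)$, where $\|\Xi_\zeta\|_{H^7(G)}\le C\|\zeta\|_{H^8}$. Thus $\phi\in C^{\alpha/2}(\cT;H^{-8}(O))$ for all $\alpha<1$. Also $\phi$ is bounded in $H^m(O)$ for every $m$. Interpolation with $m$ large gives the second assertion.
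\end{proof}

\subsection{Completion of the proof}

Consider the first case, $t_1>0$. Let $0<\beta<\beta_0(\rho(x_0))$. Choose $\beta_1<\beta_0(\rho(x_0))$ and $\alpha<1$ with $\alpha\beta_1>\beta$, and then $p\ge6$ with $\alpha<1-3/p$. Take $O$ so small that Lemma~\ref{lem:wall}(a), with $\rho_0=\rho(x_0)$ and exponent $\beta_1$, applies at every $x'\in O$. By Lemma~\ref{lem:Lq}, we may use Lemma~\ref{lem:reduce} with this $p$. Define $\tau_R$ as in \eqref{eq:stop}, with $C[0,t]$ replaced by $C^{\alpha/2}[0,t]$. By Lemma~\ref{lem:time}, $\PP(\tau_R=\tau)\to1$.

Apply \eqref{eq:model-exp} to $\eta v$ for each $x'$. The initial values of $\eta v$ and $\eta\phi$ are zero. By Lemma~\ref{lem:wall}(a) and the Cauchy--Schwarz inequality, for $y\le1$,
\begin{equation}\label{eq:expect}
\E\sup_{t\le\tau_R,\ 0<y'\le y}\int_O\bigl|\eta(t)\bigl(v(t,x',y')-\phi(t,x')\bigr)\bigr|\md x'\le C(R)\,y^{\alpha\beta_1}.
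\end{equation}
Let $\beta<\mu<\alpha\beta_1$. Multiply \eqref{eq:expect} by $y^{-\mu}$ and sum over dyadic $y$. With \eqref{eq:uv}, this gives $\|u_i(t,\cdot,y)\|_{L^1(O)}\le Cy^\mu$ almost surely, for $2t_1\le t\le\tau$. The component $u_n$ obeys the same bound, because it vanishes at $y=0$ and $|\partial_yu_n|\le Cy^{-\varepsilon}$ for every $\varepsilon>0$. By \eqref{eq:interp}, every conormal derivative of $u$ is $O(y^\beta)$. Since $y\nabla$ is conormal,
\[
|\cZ u|\le Cy^\beta,\qquad|\nabla\cZ u|\le Cy^{\beta-1}.
\]
These two bounds show that $\cZ u(t)$ is uniformly $C^\beta$ near $x_0$ and vanishes on the boundary. As $t_1$ is arbitrary, (ii) is proved.

Since $\beta_0>0$, a finite covering shows that $\cZ u$ is bounded in $C^\beta(\bar G)$ on $\cT$ for some $\beta>0$. Fields in $\fX$ can be integrated by parts without boundary terms, so Lemma~\ref{lem:time} gives $\cZ u\in C^{1/4}(\cT;(H^M)')$ for some $M$. Local averaging at scale $\varepsilon$ gives
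\[
\|\varphi\|_{C(\bar G)}\le C\varepsilon^\beta\|\varphi\|_{C^\beta}+C\varepsilon^{-M-n}\|\varphi\|_{(H^M)'}.
\]
Applying this to time increments of $\cZ u$ proves (i).

For (iii), fix $t$ and take $2t_1<t$. Let $\alpha'<\alpha<1$, and let $p\ge6$ satisfy $\alpha<1-3/p$. In \eqref{eq:model-exp} we have $L\in L^p(\Omega)$, and Lemma~\ref{lem:wall}(b) applies with $q=p/(p-1)$. By H\"older's inequality, \eqref{eq:expect} holds with the exponent $\alpha'$ if the supremum in time is replaced by the value at $t$ on the event $\{t\le\tau_R\}$. The rest of the argument is unchanged, and $\alpha'<1$ is arbitrary. This proves Theorem~\ref{thm:holder}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Choose $c\in(0,1)$ so close to one that $\mu:=\lambda(c\sqrt\rho)<\beta$. If $\lambda(\sqrt\rho)<\frac12$, arrange also that $\mu<\frac12$. In any case $\mu<1$. We use the second case of Section~\ref{sec:holder}, and the notation of Section~\ref{sec:model} at $x'=0$. Call a time $t>0$ \emph{steep} if
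\[
b_t-b_{t-r}\ge c|s|\sqrt r\qquad\text{for all }0\le r\le t .
\]

\medskip
\textit{Step 1. Steep times accumulate at zero.} Davis~\cite{Davis} proved that a Wiener process $W$ satisfies
\[
\sup_t\liminf_{r\downarrow0}\frac{W_{t+r}-W_t}{\sqrt r}=1\qquad\text{almost surely}.
\]
So for some rational $t_*$, with positive probability there is $t<t_*$ such that $W_{t+r}-W_t\ge c\sqrt r$ for all $r\le t_*-t$. Reverse time at $t_*$. This shows that the event $E_\delta$ that $(0,\delta]$ contains a steep time has positive probability for $\delta=t_*$. By scaling, $\PP(E_\delta)$ does not depend on $\delta$. The events decrease as $\delta\downarrow0$, and Blumenthal's zero--one law gives $\PP(\bigcap_\delta E_\delta)=1$.

\medskip
\textit{Step 2. Survival at a steep time.} Let $t$ be steep and $0<r\le t$. Consider the event
\[
E'=\bigl\{B_{r'}>-c\sqrt{\rho r'}\text{ for all }r'\in[r,t]\bigr\}.
\]
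It says that the stationary diffusion $X$ in the proof of Lemma~\ref{lem:wall} stays above $-c\sqrt\rho$ for a time $\frac12\log(t/r)$. Keeping only the principal eigenfunction in the spectral expansion, we get $\PP'(E')\ge c_1(r/t)^{\mu/2}$ with $c_1>0$.

On $E'$ we have $Y_{r'}>0$ for $r'\in[r,t]$. Both $E'$ and $\{\varsigma>r\}$ are increasing in the path of $B$. Increasing events of a Gaussian vector with nonnegative correlations are positively correlated~\cite{Pitt}, and this extends to our events by finite-dimensional approximation. Hence
\begin{equation}\label{eq:fkg}
\pi_t(y,t)\ge c_1(r/t)^{\mu/2}\,\pi_t(y,r).
\end{equation}
For $y^2\le t$ we have $\pi_t(y,y^2)\ge\PP'(\sqrt{2\nu_0}\min_{r\le1}B_r>-1)>0$, because $b_t-b_{t-r}\ge0$. Fix $\alpha\in(\mu,1)$. Taking $r=y^2$ in \eqref{eq:fkg}, and then integrating \eqref{eq:fkg} in $r$, gives
\begin{equation}\label{eq:steep}
\pi_t(y,t)\ge c_2(y/\sqrt t)^\mu,\qquad\fm_t(y)\le C_2t^{\alpha/2}\pi_t(y,t),
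\end{equation}
with deterministic constants $c_2,C_2>0$.

\medskip
\textit{Step 3. The lower bound.} The vector $u(0,x_0)$ is nonzero and tangent to $\partial G$. So $\ell:=u_i(0,0,0)\ne0$ for some $i<n$. For the corresponding function $v$, \eqref{eq:defv} gives $v(0,0,0)-\phi(0,0)=\ell$. By Lemmas~\ref{lem:reduce}, \ref{lem:Lq} and~\ref{lem:time}, Proposition~\ref{prop:model} applies at $x'=0$ with $p$ large, up to stopping times $\tau_R$ with $\PP(\tau_R=\tau)\to1$. By \eqref{eq:model-exp} and \eqref{eq:uv}, there is an almost surely finite $L'$ such that
\[
|u_i(t,0,y)-\ell\,\pi_t(y,t)|\le L'\bigl(y^\alpha+\fm_t(y)\bigr)
\]
for all $0<t\le\tau$ and all small $y$. Let $t<\tau$ be a steep time with $C_2L't^{\alpha/2}\le|\ell|/2$. By \eqref{eq:steep},
\[
|u_i(t,0,y)|\ge\tfrac12|\ell|\,c_2(y/\sqrt t)^\mu-L'y^\alpha .
\]
Since $\mu<\alpha$, it follows that $\liminf_{y\to0}y^{-\mu}|u(t,x_0+y\nn(x_0))|>0$. Together with Step~1 and $\mu<\beta$, this proves the first assertion.

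Suppose now that $\mu<\frac12$, and let $t$ be such a time. By Theorem~\ref{thm:holder}, $u(t,\cdot,y)$ is bounded in every $H^m(O)$, uniformly in $y$. By interpolation, for every $\vartheta\in(0,1)$ and all small $y$,
\[
y^\mu\le C\|u(t,\cdot,y)\|_{C(\bar O)}\le C_\vartheta\|u(t,\cdot,y)\|_{L^2(O)}^{1-\vartheta}.
\]
Taking $\mu/(1-\vartheta)<\frac12$ shows that $u(t)/d\notin L^2(G)$. But $u(t)$ is continuous on $\bar G$ and vanishes on $\partial G$. By Hardy's inequality it cannot belong to $H^1(G)$. This proves Theorem~\ref{thm:sharp}.

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We use a standard truncation of the nonlinearity. Let $\|v\|_*=\|v\|_{L^6}+\sum_{|I|=1}\|Z^Iv\|_{L^3}$, and let $N_t(v)$ be the norm of $\|v(\cdot)\|_*$ in $L^4(0,t)$. By H\"older's inequality and \eqref{eq:embed},
\begin{equation}\label{eq:bilinear}
\|v\otimes\tilde v\|_{L^2(0,t;H^1_\co)}\le CN_t(v)N_t(\tilde v),\qquad N_T(v)\le C\|v\|_{\cX^1(T)} .
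\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to one on $[0,1]$ and to zero on $[2,\infty)$. For $\delta>0$ and $v\in\bX^1$ put
\[
\chi_v(t)=\chi(N_t(v)/\delta),\qquad\mathsf F(v)=-\chi_v\,v\otimes v .
\]
Then $|\chi_v-\chi_{\tilde v}|\le C\delta^{-1}N_T(v-\tilde v)$. Fix $\omega$, and let $t_v$ and $t_{\tilde v}$ be the times at which $N_t(v)$ and $N_t(\tilde v)$ reach $2\delta$, or $T$ if they do not. Say $t_v\le t_{\tilde v}$. The difference $\mathsf F(\tilde v)-\mathsf F(v)$ equals
\[
(\chi_v-\chi_{\tilde v})\,v\otimes v+\chi_{\tilde v}(v\otimes v-\tilde v\otimes\tilde v)\ \text{ on }[0,t_v],\qquad
(\chi_v-\chi_{\tilde v})\,\tilde v\otimes\tilde v\ \text{ on }(t_v,t_{\tilde v}],
\]
and vanishes afterwards. By \eqref{eq:bilinear}, its norm in $L^2(0,T;H^1_\co)$ is at most $C\delta\|v-\tilde v\|_{\cX^1(T)}$.

By Proposition~\ref{prop:commute}, the map $v\mapsto\cS(u_0,f,\mathsf F(v),g)$ is therefore a contraction on $\bX^1$ when $\delta$ is small. Let $u$ be its fixed point, and let $\tau=T\wedge\inf\{t:N_t(u)\ge\delta\}$. Then $\tau>0$ almost surely. Since $u\in L^4(0,\tau;L^6)$, the pair $(u,\tau)$ is a solution.

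Let $(u,\tau)$ and $(\tilde u,\tilde\tau)$ be two solutions with initial value $u_0$. Let $\tau_R$ be the first time at which one of their energy or Serrin norms reaches $R$, or $\tau\wedge\tilde\tau$ if there is none. Put $\mathsf F=\mathbf 1_{\{t\le\tau_R\}}(\tilde u\otimes\tilde u-u\otimes u)$ and $v=\cS(0,0,\mathsf F,0)$. Then $v=u-\tilde u$ on $[0,\tau_R]$, and $|\mathsf F|\le\mathbf 1_{\{t\le\tau_R\}}(|u|+|\tilde u|)|v|$. Lemma~\ref{lem:serrin} gives $v=0$. Letting $R\to\infty$ proves uniqueness. The regularity follows from Theorem~\ref{thm:holder}, and the proof is finished.

\end{document}
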